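\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\tT}{\widetilde{\mathcal T}}
\newcommand{\tU}{\widetilde U}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[A short proof of Chevalley's formula for tori]{A short proof of the
ambiguous class number formula for an arbitrary torus}
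\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of C.~Gonz\'alez-Avil\'es's extension of Chevalley's
ambiguous class number formula to tori over global fields. The tools are the
norm map from a splitting field, Lang's theorem and the cohomology of finite
groups. The local factors of the original statement are not always correct.
We prove the formula with the correct factors for every torus, and we
determine exactly when the original ones may be used.
\end{abstract}

\maketitle

\section{Introduction}

Fix a global field $F$, a finite Galois extension $K/F$ with group $G$, and a
finite nonempty set $S$ of primes of $F$ which includes all archimedean ones.
Write $\cO_{F,S}$ and $\cO_{K,S}$ for the rings of $S$-integers of the two
fields, $C_{F,S}$ and $C_{K,S}$ for their class groups, and $e_v$ for the
ramification index in $K$ of a prime $v\notin S$. The symbol $[A]$ stands for
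the order of a finite group $A$. The following count of the ambiguous ideal
classes goes back to C.~Chevalley \cite{Ch}.

\begin{theorem}\label{chev}
The class groups of $F$ and $K$ are related by
$$
\frac{[C_{K,S}^G]}{[C_{F,S}]}
=\frac{[H^1(G,K^*/\cO_{K,S}^*)]}{[H^1(G,\cO_{K,S}^*)]}\prod_{v\notin S}e_v .
$$
\end{theorem}

C.~Gonz\'alez-Avil\'es \cite{GA} generalized this from $\Gm$ to any $F$-torus
$T$. Our purpose is to give a simpler proof of his generalization.

Let $\cT$ and $\tT$ be the N\'eron-Raynaud models of $T$ over
$U=\Spec\cO_{F,S}$ and of $T_K$ over $\tU=\Spec\cO_{K,S}$. Let $C_{T,F,S}$
and $C_{T,K,S}$ be the class groups of their identity components $\cT^\circ$
and $\tT^\circ$, and put
$$
E_F=\cT^\circ(U),\qquad E_K=\tT^\circ(\tU),\qquad P_K=T(K)/E_K .
$$
For each $v\notin S$ choose a prime $w$ of $K$ above it, with decomposition
group $G_w$. Denote the residue fields by $\kappa(v),\kappa(w)$ and the groups
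of components of $\cT$ at $v$ and of $\tT$ at $w$ by $\Phi_v,\Phi_w$. Set
\begin{align*}
H^1(G,P_K)'&=\Ker\Big[H^1(G,P_K)\to\bigoplus_{v\notin S}
H^1\big(G_w,\Phi_w(\kappa(w))\big)\Big],\\
H^1(G,E_K)'&=\Ker\big[H^1(G,E_K)\to H^1(G,T(K))\big].
\end{align*}
Let $\Gamma_v$ be the absolute Galois group of $F_v$, and let
$I_{\overline w}\subset I_{\overline v}\subset\Gamma_v$ be the absolute inertia
groups of $K_w$ and $F_v$. Let $T_v^*$ be the maximal split subtorus of
$T_{F_v}$, let $d_v$ be its dimension, and let $X_v$ be the character group of
$T_{F_v}/T_v^*$. With a subscript indicating coinvariants, define
\begin{equation}\label{ell}
\ell_v=\frac{[H^1(I_{\overline w},X_v)_{\Gamma_v}]}
{[H^1(I_{\overline v},X_v)_{\Gamma_v}]}.
\end{equation}

\begin{maintheorem}
For every $F$-torus $T$,
$$
\frac{[C_{T,K,S}^G]}{[C_{T,F,S}]}
=\frac{[H^1(G,P_K)']\,[E_K^G:E_F]}{[H^1(G,E_K)']}
\prod_{v\notin S}e_v^{d_v}\ell_v .
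$$
All the terms are finite, and $e_v^{d_v}\ell_v=1$ if $v$ is unramified in $K$.
\end{maintheorem}

The hypotheses and the global terms are those of the main theorem of
\cite{GA}, but the local factor is not literally the one printed there. In
place of $\ell_v$, \cite[Lemma 3.5]{GA} has
\begin{equation}\label{lambda}
\lambda_v=\frac{[H^1(I_{\overline w},\Ker N_v)^{G_{\kappa(v)}}]}
{[H^1(I_{\overline v},\Ker N_v)^{G_{\kappa(v)}}]},
\end{equation}
where $G_{\kappa(v)}=\Gamma_v/I_{\overline v}$ and $N_v$ is the norm of the
finite group through which $I_{\overline v}$ acts on the character group $X$
of $T$. The derivation of \eqref{lambda} treats $\Ker N_v$ as the character
group of $T_{F_v}/T_v^*$, which it need not be. \emph{With $\lambda_v$ the
formula is false in general}, already for a two-dimensional torus over $\Q$
(Example \ref{counter}). Proposition \ref{compare} shows that the printed
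formula follows from ours in every case in which it is true.

The proof in \cite{GA} relies on Nisnevich and \'etale cohomology, on local
duality, and on the results of X.~Xarles \cite{X} and of S.~Bosch and Q.~Liu
\cite{BL} on groups of components. We use none of these, and we assume no
description of $\Phi_v$ or $\Phi_w$. We obtain both groups from one lattice by
taking norms from one field. The local capitulation map then becomes a sum
over cosets, and the formula follows by comparing indices in two commutative
squares. The description of the groups of components is due to R.~Kottwitz,
M.~Rapoport and others; see Section 5 for credits. Section 4 treats norm tori.

\section{Preliminaries}

As in \cite{GA}, put $q(f)=[\Coker f]/[\Ker f]$ for a homomorphism $f$ of
abelian groups whose kernel and cokernel are finite. The kernel-cokernel
sequence of a composite shows that if two of $q(f)$, $q(g)$, $q(gf)$ are
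defined, then so is the third, and
\begin{equation}\label{mult}
q(gf)=q(g)\,q(f).
\end{equation}

Galois modules are discrete. A lattice is a module which is free of finite
rank over $\Z$, and $W^\vee$ is the dual of a lattice $W$. A profinite group
acting trivially on a lattice has $H^1=0$. If $H$ is a finite group, $N_H$
denotes its norm. If $k$ is a nonarchimedean local field, $\breve k$ denotes
the completion of its maximal unramified extension $k^{\nr}$. We need three
classical facts.

\smallskip
\noindent(A) \emph{Let $H$ be the Galois group of a finite Galois extension
$L/\breve k$ and let $W$ be an $H$-lattice. Then
$N_H\colon(W\otimes L^*)_H\to(W\otimes L^*)^H$ is bijective.}
Indeed, Hilbert's Theorem 90 and the vanishing of the Brauer groups of the
intermediate fields make $L^*$ cohomologically trivial \cite[X, \S7]{Se}.
Hence so is $W\otimes L^*$ \cite[IX, \S5]{Se}.

\smallskip
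\noindent(B) \emph{Let $\cH$ be a smooth commutative group scheme over $\cO_k$
with connected fibers, and let $\varphi$ be a positive power of the Frobenius
automorphism of $\breve k/k$. Then $t\mapsto\varphi(t)/t$ is surjective on
$\cH(\cO_{\breve k})$.}
Indeed, this group is complete for its congruence filtration. The graded
pieces are the groups of geometric points of the special fiber and of its Lie
algebra, and Lang's theorem \cite{La} gives surjectivity on each of them.

\smallskip
\noindent(C) \emph{Let $H$ be a finite normal subgroup of a profinite group
$\Gamma$ and let $W$ be a $\Gamma$-lattice with $W^\Gamma=0$. Then
$(W_H)^\Gamma$ is finite, of order $[H^1(H,W^\vee)_\Gamma]$.}
Indeed, $N_H\colon W_H\to W$ sends $(W_H)^\Gamma$ into $W^\Gamma=0$, so
$(W_H)^\Gamma=\widehat H^{-1}(H,W)^\Gamma$. The finite groups
$\widehat H^{-1}(H,W)$ and $H^1(H,W^\vee)$ are naturally dual
\cite[XII, \S6]{CE}.

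\smallskip
We recall the definitions involving $\cT$; those for $\tT$ are the same. The
$U$-group scheme $\cT$ is smooth and separated. For every smooth $U$-scheme
$Z$, each morphism $Z_F\to T$ extends uniquely to $Z\to\cT$. This
\emph{mapping property} persists after base change to $\cO_v=\cO_{F_v}$ or to
$\cO_{\breve F_v}$ \cite[\S10.1]{BLR}. By Hensel's lemma, the group of
geometric points of $\Phi_v$ is $T(\breve F_v)/\cT^\circ(\cO_{\breve F_v})$.
Taking Frobenius invariants and using (B), we get
$$
\Phi_v(\kappa(v))=T(F_v)/\cT^\circ(\cO_v).
$$
The class group $C_{T,F,S}$ is the quotient of $T(\mathbb A_F)$ by $T(F)$ and
$\prod_{v\in S}T(F_v)\times\prod_{v\notin S}\cT^\circ(\cO_v)$. It is finite
\cite{Bo}, \cite[\S1.3]{Co}. An element of $T(F)=\cT(U)$ lies in $E_F$ if and
only if it lies in $\cT^\circ(\cO_v)$ for all $v\notin S$. So the definitions
give exact sequences
\begin{gather}
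0\to T(F)/E_F\to D_F\to C_{T,F,S}\to0,\label{seqF}\\
0\to P_K\to D_K\to C_{T,K,S}\to0,\label{seqK}
\end{gather}
where $D_F=\bigoplus_{v\notin S}\Phi_v(\kappa(v))$ and $D_K$ is the analogous
sum over all closed points of $\tU$. The second is a sequence of $G$-modules,
and Shapiro's lemma gives
\begin{equation}\label{shapiro}
H^i(G,D_K)=\bigoplus_{v\notin S}H^i\big(G_w,\Phi_w(\kappa(w))\big)
\qquad(i=0,1).
\end{equation}
Finally, the mapping property yields a homomorphism
$\cT^\circ\times_U\tU\to\tT^\circ$. Thus $E_F\subset E_K^G$, and the inclusion
$T(F_v)\subset T(K_w)$ induces the local capitulation map
$$
\delta_v\colon\Phi_v(\kappa(v))\to\Phi_w(\kappa(w))^{G_w}.
$$

\section{Proof of the main theorem}

We begin with a single prime $v\notin S$. Choose a finite Galois extension
$M/F_v$ which contains $K_w$ and splits $T$, and put $L=\breve M$ and
$$
\Gamma=\Gal(M^{\nr}/F_v),\quad I=\Gal(M^{\nr}/F_v^{\nr}),\quad
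J=\Gal(M^{\nr}/K_w^{\nr}).
$$
Then $J\subset I$ are finite normal subgroups of $\Gamma$ and $[I:J]=e_v$. The
group $\Gamma$ acts on $L$, with $L^I=\breve F_v$ and $L^J=\breve K_w$. Let
$Y=X^\vee$ be the lattice of cocharacters of $T$. The valuation of $L$ gives an
exact sequence of groups with $\Gamma$-action
\begin{equation}\label{ord}
0\to Y\otimes\cO_L^*\to T(L)=Y\otimes L^*\xrightarrow{\ \ord\ }Y\to0.
\end{equation}

\begin{lemma}\label{components}
There are isomorphisms
$$
\Phi_v(\kappa(v))\simeq(Y_I)^\Gamma,\qquad
\Phi_w(\kappa(w))^{G_w}\simeq(Y_J)^\Gamma
$$
under which $\delta_v$ is induced by the map $Y_I\to Y_J$,
$y\mapsto\sum_{\sigma\in I/J}\sigma y$. In particular, $\delta_v$ is bijective
if $e_v=1$.
\end{lemma}

\begin{proof}
Let $(k,H,\cH)$ be either $(F_v,I,\cT)$ or $(K_w,J,\tT)$, and write
$\cO=\cO_{\breve k}$. By (A), $N_H$ identifies $T(L)_H$ with $T(\breve k)$.
Taking $H$-coinvariants in \eqref{ord} therefore gives a $\Gamma$-equivariant
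surjection
$$
\theta_H\colon T(\breve k)\to Y_H,\qquad N_H(t)\mapsto\ord(t),
$$
with kernel $N_H(Y\otimes\cO_L^*)$. We claim that this kernel is
$\cH^\circ(\cO)$.

The group $Y\otimes\cO_L^*$ consists of the $\cO$-points of the Weil
restriction $R=R_{\cO_L/\cO}(Y\otimes\Gm)$. This is an open subscheme of an
affine space, so it is smooth with connected fibers. By the mapping property,
the norm morphism $R_{L/\breve k}(T_L)\to T_{\breve k}$ extends to a
homomorphism $R\to\cH_{\cO}$, which must land in the identity component. Hence
$\Ker\theta_H\subset\cH^\circ(\cO)$.

Conversely, let $\varphi\in\Gamma$ be the Frobenius automorphism of
$M^{\nr}/M$. By (B), every element of $\cH^\circ(\cO)$ has the form
$\varphi(t)/t$ with $t\in\cH^\circ(\cO)$. Since $\varphi$ acts trivially on
$Y$ and $\theta_H$ is equivariant, $\theta_H$ kills such an element. This
proves the claim.

Thus $\theta_I$ and $\theta_J$ identify the groups of geometric points of
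$\Phi_v$ and $\Phi_w$ with $Y_I$ and $Y_J$. Taking $\Gamma$-invariants gives
the two isomorphisms. The description of $\delta_v$ follows from
$N_I(t)=N_J\big(\prod_\sigma\sigma t\big)$, where $\sigma$ runs over
representatives of $I/J$.
\end{proof}

\begin{lemma}\label{local}
The number $q(\delta_v)$ is defined and equals $e_v^{d_v}\ell_v$.
\end{lemma}

\begin{proof}
The cocharacter lattice of $T_v^*$ is $B=Y^\Gamma$. It has rank $d_v$, and
$W=Y/B$ is the dual of $X_v$. Since $H^1(\Gamma,B)=0$, we have $W^\Gamma=0$.

Let $H$ be $I$ or $J$. The map $B\to Y_H$ is injective, because its composite
with $N_H\colon Y_H\to Y$ is multiplication by $[H]$. So
$0\to B\to Y_H\to W_H\to0$ is exact. Using $H^1(\Gamma,B)=0$ again, we obtain
an exact sequence
$$
0\to B\xrightarrow{\ i_H\ }(Y_H)^\Gamma\to(W_H)^\Gamma\to0 .
$$
By (C), therefore,
\begin{equation}\label{index}
q(i_H)=[H^1(H,X_v)_\Gamma].
\end{equation}
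The absolute Galois group of $M^{\nr}$ acts trivially on the lattice $X_v$, so
inflation identifies $H^1(I,X_v)$ with $H^1(I_{\overline v},X_v)$ and
$H^1(J,X_v)$ with $H^1(I_{\overline w},X_v)$. Hence $\ell_v=q(i_J)/q(i_I)$.

By Lemma \ref{components}, $\delta_v\circ i_I=i_J\circ e_v$, where $e_v$
denotes multiplication by $e_v$ on $B\simeq\Z^{d_v}$. Now \eqref{mult} gives
$q(\delta_v)\,q(i_I)=q(i_J)\,e_v^{d_v}$.
\end{proof}

We now let $v$ vary.

\begin{proof}[Proof of the Main Theorem]
Consider the commutative square
$$
\xymatrix{T(F)/E_F\ar[r]^-{a}\ar[d]_{\gamma}&D_F\ar[d]^{\delta}\\
P_K^G\ar[r]^-{b}&D_K^G.}
$$
By \eqref{seqF}, $q(a)=[C_{T,F,S}]$. By \eqref{shapiro},
$\delta=\bigoplus_v\delta_v$. The two lemmas show that $\delta_v$ is bijective
and $e_v^{d_v}\ell_v=1$ when $v$ is unramified in $K$, and that
$$
q(\delta)=\prod_{v\notin S}e_v^{d_v}\ell_v .
$$
By \eqref{shapiro}, the cohomology sequence of \eqref{seqK} reads
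$$
0\to P_K^G\xrightarrow{\ b\ }D_K^G\to C_{T,K,S}^G\to H^1(G,P_K)'\to0.
$$
So $H^1(G,P_K)'$ is finite and $q(b)=[C_{T,K,S}^G]/[H^1(G,P_K)']$. It follows
from \eqref{mult} that $q(\gamma)$ is defined and that
$$
q(b)\,q(\gamma)=q(\delta)\,q(a).
$$
Finally, the cohomology sequence of $0\to E_K\to T(K)\to P_K\to0$ gives
$\Ker\gamma=E_K^G/E_F$ and $\Coker\gamma=H^1(G,E_K)'$. These two groups are
therefore finite. Substituting the four values of $q$ gives the formula.
\end{proof}

\begin{remark}
For $T=\Gm$ we have $d_v=\ell_v=1$ and $E_K^G=E_F$. Also $H^1(G_w,\Z)=0$ and
$H^1(G,K^*)=0$, so the primed groups are the full cohomology groups. This is
Theorem \ref{chev}.
\end{remark}

\section{Norm tori}

Suppose that $T$ splits over $K$. We may then take $M=K_w$, so that $J=1$ and
$I$ is the inertia subgroup $I_w$ of $G_w$. By Lemma \ref{components},
$\delta_v$ is the norm map
$$
N_{I_w}\colon(Y_{I_w})^{G_w}\to Y^{G_w}.
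$$
Let $G_w'$ denote the commutator subgroup of $G_w$.

\begin{lemma}\label{norm}
If $T$ is the norm torus $R^{(1)}_{K/F}(\Gm)$, then
$e_v^{d_v}\ell_v=[I_w:G_w']^{-1}$.
\end{lemma}

\begin{proof}
Here $Y$ is the augmentation ideal of $\Z[G]$. As a $G_w$-module, it is the
direct sum of a free $\Z[G_w]$-module and the augmentation ideal $\mathfrak a$
of $\Z[G_w]$. On the free summand $\delta_v$ is bijective. On $\mathfrak a$
its target is zero, and its source is
$\widehat H^{-1}(I_w,\mathfrak a)^{G_w}\simeq(I_w^{\mathrm{ab}})^{G_w}$. Since
$G_w/I_w$ is cyclic, this group has the same order as
$(I_w^{\mathrm{ab}})_{G_w}=I_w/G_w'$. Apply Lemma \ref{local}.
\end{proof}

If $G_w\simeq(\Z/2)^2$ and $e_v=2$, the factor is thus $1/2$, whereas
\cite[Lemma 4.3]{GA} gives $1/4$. Here is a smaller example in which
\eqref{lambda} can be checked by inspection.

\begin{example}\label{counter}
Take $F=\Q$, $K_0=\Q(\sqrt{-3})$, $K=K_0(\sqrt{-1})$, $S=\{2,\infty\}$ and
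$$
T=R_{K_0/\Q}\big(R^{(1)}_{K/K_0}(\Gm)\big).
$$
Let $\sigma$ generate $\Gal(K/\Q(\sqrt{-1}))$ and let $\tau$ generate
$\Gal(K/K_0)$. Both $X$ and $Y$ are isomorphic to $\Z^2$, with $\sigma$
interchanging the coordinates and $\tau$ acting as $-1$. The only prime
outside $S$ which ramifies in $K$ is $v=3$, where $G_w=G$ and
$I_w=\langle\sigma\rangle$. At all other $v\notin S$ we have
$I_{\overline w}=I_{\overline v}$, so $\lambda_v=\ell_v=1$.

Since $\tau$ acts as $-1$ on $Y$ and on $Y_{I_w}\simeq\Z$, the source and
target of $\delta_3$ are both zero. Thus $d_3=0$ and $\ell_3=1$. On the other
hand, $\Ker N_3\simeq\Z$ with $\sigma$ acting as $-1$. Hence
$H^1(I_{\overline w},\Ker N_3)=0$ and $H^1(I_{\overline v},\Ker N_3)=\Z/2$, so
that $\lambda_3=1/2$. By the Main Theorem, the right-hand side of the formula
printed in \cite{GA} is here one half of its left-hand side.
\end{example}

\section{Concluding remarks}

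We first compare $\ell_v$ and $\lambda_v$ in general, in the notation of
Section 3. The numerator of \eqref{lambda} makes sense only when
$I_{\overline v}$ acts trivially on $H^1(I_{\overline w},\Ker N_v)$. In that
case, since $G_{\kappa(v)}$ is procyclic and the modules are finite, we may
replace invariants by coinvariants:
$$
\lambda_v=[H^1(J,\Ker N_v)_\Gamma]\big/[H^1(I,\Ker N_v)_\Gamma].
$$
We take this as the meaning of $\lambda_v$ in all cases. For $H=I$ or $J$, put
$$
Z_H=\Ker\big[H^1(\Gamma,Y^I)\to H^1(\Gamma,Y_H)\big].
$$
Then $Z_J\subset Z_I$, because $Y^I\to Y_I$ factors through $Y_J$.

\begin{proposition}\label{compare}
For each $v\notin S$, $\ell_v=[Z_I:Z_J]\,\lambda_v$. Consequently, the formula
of the Main Theorem holds with the $\lambda_v$ in place of the $\ell_v$ if and
only if $Z_I=Z_J$ for every $v\notin S$, that is, if and only if
$\lambda_v=\ell_v$ for every $v\notin S$.
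\end{proposition}

\begin{proof}
A character is killed by $N_v$ exactly when it vanishes on $Y^I$. So
$\Ker N_v$ is dual to $V=Y/Y^I$, and $V^I=0$ because $H^1(I,Y^I)=0$. As in
Lemma \ref{local}, the sequence $0\to Y^I\to Y_H\to V_H\to0$ is exact. Its
$\Gamma$-cohomology gives
$$
0\to B\xrightarrow{\ i_H\ }(Y_H)^\Gamma\to(V_H)^\Gamma\to Z_H\to0 .
$$
By (C) and \eqref{index},
$[H^1(H,\Ker N_v)_\Gamma]=[Z_H]\,[H^1(H,X_v)_\Gamma]$. Dividing the case $H=J$
by the case $H=I$ gives the first assertion. The second follows because a
product of positive integers equals $1$ only if each of them does.
\end{proof}

For instance, $\lambda_v=\ell_v$ if $v$ is unramified in $K$ (then $I=J$), if
$T$ has good reduction at $v$ (then $Y^I=Y_I$), or if $H^1(\Gamma,Y^I)=0$.

\smallskip
We close with the origin of the ideas used above. The map $\theta_H$ is the
homomorphism of R.~Kottwitz \cite[\S7]{Ko}; for its description by norms, see
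\cite[\S11.1]{KP}. That its kernel is the group of integral points of the
connected N\'eron-Raynaud model was shown by M.~Rapoport; see \cite{HR}. The
resulting description of the group of components, which is closely related to
Xarles's \cite{X}, is also found in \cite{Bi} and \cite{BG}. We claim no
novelty for it, and have proved it in Lemma \ref{components} so that the main
theorem rests only on the facts of Section 2. The comparison with the maximal
split subtorus in Lemma \ref{local} is a lattice form of the d\'evissage of
\cite[\S3]{BL}, which is also used in \cite{GA}.

The sequences \eqref{seqF} and \eqref{seqK} and the computation of
$q(\gamma)$ occur in \cite{GA}, where the sequences are derived from Nisnevich
cohomology. The global index count is modeled on the classical one for ideals;
compare \cite{Le}. The sequel \cite{GA2} studies the kernel and cokernel of
capitulation for tori, and quotes the local results of \cite{GA}. The adelic
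proofs of Chevalley's formula in \cite{Yu} and \cite{LY} concern $\Gm$ and
cyclic extensions.

\begin{thebibliography}{99}

\bibitem{BG} A.~Bertapelle and C.~D.~Gonz\'alez-Avil\'es, \emph{On the
cohomology of tori over local fields with perfect residue field},
arXiv:1311.4841.

\bibitem{Bi} R.~A.~Bitan, \emph{The discriminant of an algebraic torus},
arXiv:1105.3938.

\bibitem{Bo} A.~Borel, \emph{Some finiteness properties of adele groups over
number fields}, Publ. Math. IH\'ES \textbf{16} (1963), 5--30.

\bibitem{BL} S.~Bosch and Q.~Liu, \emph{Rational points of the group of
components of a N\'eron model}, Manuscripta Math. \textbf{98} (1999),
275--293.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron
Models}, Springer, 1990.

\bibitem{CE} H.~Cartan and S.~Eilenberg, \emph{Homological Algebra}, Princeton
University Press, 1956.

\bibitem{Ch} C.~Chevalley, \emph{Sur la th\'eorie du corps de classes dans les
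corps finis et les corps locaux}, J. Fac. Sci. Tokyo \textbf{2} (1933),
365--476.

\bibitem{Co} B.~Conrad, \emph{Finiteness theorems for algebraic groups over
function fields}, Compos. Math. \textbf{148} (2012), 555--639.

\bibitem{GA} C.~D.~Gonz\'alez-Avil\'es, \emph{Chevalley's ambiguous class
number formula for an arbitrary torus}, Math. Res. Lett. \textbf{15} (2008),
1149--1165. All our references are to the text of arXiv:0711.1623.

\bibitem{GA2} C.~D.~Gonz\'alez-Avil\'es, \emph{On N\'eron-Raynaud class groups
of tori and the capitulation problem}, J. Reine Angew. Math. \textbf{648}
(2010), 149--182.

\bibitem{HR} T.~Haines and M.~Rapoport, \emph{On parahoric subgroups},
appendix to G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their
affine flag varieties}, Adv. Math. \textbf{219} (2008), 118--198.

\bibitem{KP} T.~Kaletha and G.~Prasad, \emph{Bruhat--Tits Theory: A New
Approach}, Cambridge University Press, 2023.

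\bibitem{Ko} R.~Kottwitz, \emph{Isocrystals with additional structure. II},
Compositio Math. \textbf{109} (1997), 255--339.

\bibitem{La} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J.
Math. \textbf{78} (1956), 555--563.

\bibitem{Le} F.~Lemmermeyer, \emph{The ambiguous class number formula
revisited}, J. Ramanujan Math. Soc. \textbf{28} (2013), 415--421.

\bibitem{LY} J.~Li and C.-F.~Yu, \emph{The Chevalley--Gras formula over global
fields}, arXiv:2001.11413.

\bibitem{Se} J.-P.~Serre, \emph{Local Fields}, Grad. Texts in Math. 67,
Springer, 1979.

\bibitem{X} X.~Xarles, \emph{The scheme of connected components of the N\'eron
model of an algebraic torus}, J. Reine Angew. Math. \textbf{437} (1993),
167--179.

\bibitem{Yu} C.-F.~Yu, \emph{A remark on Chevalley's ambiguous class number
formulas}, arXiv:1412.1458.

\end{thebibliography}

\end{document}
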